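# Exact finite-size and finite-time scaling functions near dynamical symmetry breaking in an open lattice gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study current and activity fluctuations in a chain of $L\ge2$ boxes of capacity $N$ between two half-filled reservoirs. The family includes few-box systems with many particles and the open weakly asymmetric simple exclusion process. We prove that, near the symmetry-breaking dynamical phase transition, the tilted generator reduces to a quantum quartic oscillator whenever $M=N(L+1)\to\infty$. All scale factors are explicit. This establishes, for an extended system, the joint finite-size and finite-time scaling proposed by Baek, Kafri and Lecomte, and determines its scaling functions. We obtain every low-lying eigenvalue, the finite-time generating function with its prefactor $M^{-1/6}$, the statistics of biased trajectories, and the $M^{-2/3}$ law for the mean final order parameter.

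## I. Introduction

Large deviation functions of time-averaged currents and activities [1] can be singular even when the steady state is featureless. In diffusive systems, such dynamical phase transitions (DPTs) were first found on a ring [2]. For channels between two reservoirs, continuous DPTs that break particle-hole symmetry were predicted in Refs. [3,4]. They were then observed numerically in the open weakly asymmetric simple exclusion process (WASEP) [5,6].

Finite sizes and observation times round these transitions. The Gaussian finite-size correction [7] is singular at the critical point and cannot describe the rounding. The exponents $1/3$ and $2/3$ were inferred from a Ginzburg-type argument [4], and from the next order of perturbation theory together with numerics on a ring [8]. Baek, Kafri and Lecomte [9] studied a single box of capacity $N$. From saddle points and numerical diagonalization, they proposed a joint scaling form in the variables $\varphi(0)N^{1/3}$, $(z-z_c)N^{2/3}$ and $TN^{-1/3}$. Here $\varphi$ is the order parameter, $z$ the bias and $T$ the observation time. They conjectured that extended systems obey the same form, with the length replacing $N$. The scaling functions were left undetermined.

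In this paper we prove this scaling for an exclusion chain and compute the functions. The length and the capacity may grow at any relative rate. The argument starts from the microscopic generator and assumes neither fluctuating hydrodynamics nor an additivity principle. The main difficulty is that the scaling function is a vanishing correction to the zero-point energy of $L-1$ other modes, in a non-Hermitian problem with a hard-core constraint.

Several ingredients are known. The quartic oscillator describes critical mean-field spin models [10]. Quartic fluctuations, with different exponents, have been proved for unbiased reaction-diffusion processes [11]. We use the Dyson–Maleev representation [12], the moving-particle estimate [13], and ideas from rigorous Bogoliubov theory, in particular localization in the number of excitations [14].

Section II defines the models and states the scaling laws. Section III reduces the generator to one soft mode, and Sec. IV derives the laws from this reduction. Section V concludes. The estimates are proved in Appendices A–D, and Appendix E treats the spectrum of the single box.

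## II. Multi-box models with particle-hole symmetry

We first describe the dynamics and the results. We then introduce the representation used in the proofs.

### A. Chains of boxes

Box $i=1,\dots,L$ holds $n_i\in\{0,\dots,N\}$ particles, and the reservoirs have $n_0=n_{L+1}=N/2$. We write $\ell=L+1$ and $M=N\ell$. A particle crosses the bond $(i,i+1)$ to the right or to the left at the respective rates

$$
\frac pN\,n_i(N-n_{i+1}),\qquad \frac qN\,n_{i+1}(N-n_i),\qquad p+q=2 .
$$

Let $Q_\pm$ count all right and left hops up to time $T$. The current and activity are $J_T=(Q_+-Q_-)/\ell T$ and $K_T=(Q_++Q_-)/\ell T$. Weighting histories by $e^{T(\lambda J_T+\mu K_T)}$ defines the tilted generator $\mathbb W$ and the biased average $\langle\cdot\rangle_z$. Both depend only on

$$
z=\tfrac12e^{\mu/\ell}\big(pe^{\lambda/\ell}+qe^{-\lambda/\ell}\big),\qquad
\kappa=\ell\,\frac{pe^{\lambda/\ell}-qe^{-\lambda/\ell}}{pe^{\lambda/\ell}+qe^{-\lambda/\ell}} .
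$$

The order parameter is

$$
\varphi=\frac{\sqrt2}{M}\sum_i\sin\frac{\pi i}{\ell}\,\Big(n_i-\frac N2\Big).
$$

The system starts in local equilibrium. That is, the $n_i$ are independent and binomial with densities $\frac12+\sqrt2\,\varphi_0\sin(\pi i/\ell)$.

### B. Scaling laws

Let $c_k=\cos(\pi k/\ell)$ and $z_c=c_1$. Define

$$
\epsilon=\left[\frac{\ell^2(1-z_c^2)+\kappa^2z_c^2}{16\,\ell^2(1-z_c)\,M}\right]^{1/3},\qquad
\alpha=\frac{z_c/z-1}{4(1-z_c)\epsilon^2},\qquad
\gamma=2z(1-z_c)\epsilon, \tag{1}
$$

together with the scaled variables

$$
\tau=\gamma T,\qquad \xi=2\sqrt{M\epsilon}\,\varphi,\qquad \xi_0=4\sqrt{M\epsilon}\,\varphi_0 .
$$

The noncritical modes enter through $r_k=\sqrt{(z-c_k)/[z(1-c_k)]}$ and

$$
\Psi_0=\frac M2(z-1)+zL-z\sum_{k=2}^L(1-c_k)r_k,\qquad
\mathcal Z=\prod_{k=2}^L\frac{2\sqrt{r_k}}{1+r_k}.
$$

Finally, let $\mathcal E_0(\alpha)<\mathcal E_1(\alpha)<\cdots$ be the eigenvalues of

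$$
\mathfrak h=-\partial_\xi^2-\alpha\xi^2+\xi^4,
$$

and let $\mathcal G_\alpha(\tau;\xi,\xi')$ be the kernel of $e^{-\tau\mathfrak h}$.

**Theorem.** *Let $M\to\infty$ with $L\ge2$ and $N\ge1$, either of which may stay fixed. Suppose that $\kappa$, $\alpha$ and $\xi_0$ are bounded, and that $\tau$ stays in a compact subset of $(0,\infty)$.*

*(i) Order the eigenvalues $\Lambda_j$ of $\mathbb W$ by decreasing real part. For each fixed $j\ge0$ and large $M$, $\Lambda_j$ is real and simple, and*

$$
\Lambda_j=\Psi_0-\gamma\,[\mathcal E_j(\alpha)+o(1)]. \tag{2}
$$

*(ii) The finite-time generating function is*

$$
\big\langle e^{T(\lambda J_T+\mu K_T)}\big\rangle
=\sqrt{8\pi\epsilon}\;\mathcal Z\,e^{T\Psi_0+2M\varphi_0^2}\,[\mathcal G_\alpha(\tau;\xi_0,0)+o(1)]. \tag{3}
$$

*(iii) In the biased ensemble, the values of $\xi$ at scaled times $0<\tau_1<\dots<\tau_n<\tau$ have the limiting joint density*

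$$
\frac{\mathcal G_\alpha(\tau_1;\xi_0,\xi_1)\,\mathcal G_\alpha(\tau_2-\tau_1;\xi_1,\xi_2)\cdots\mathcal G_\alpha(\tau-\tau_n;\xi_n,0)}{\mathcal G_\alpha(\tau;\xi_0,0)}. \tag{4}
$$

*(iv) At the final time, $\sqrt M\varphi(T)$ tends in law to a centered Gaussian of variance $1/2$. Its mean obeys*

$$
\langle\varphi(T)\rangle_z=\sqrt{\frac\epsilon M}\,\Big[\partial_\xi\ln\mathcal G_\alpha(\tau;\xi_0,\xi)\big|_{\xi=0}+o(1)\Big]. \tag{5}
$$

Since $\epsilon\asymp M^{-1/3}$, the variables $(\xi_0,\alpha,\tau)$ are those of Ref. [9] with $N$ replaced by $M$, once time and bias are measured in diffusive units. Equation (5) is the $M^{-2/3}$ law proposed there, with its scaling function. It is a shift of the mean, smaller than the $M^{-1/2}$ fluctuations. Ref. [9] fixes the initial density. Here the bias also selects the initial fluctuation and doubles its amplitude, which explains the extra factor $2$ in $\xi_0$.

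The gap has the scaling function $\mathcal E_1-\mathcal E_0$, which equals about $2.739$ at $\alpha=0$ [15]. It behaves as $2|\alpha|^{1/2}$ for $\alpha\to-\infty$. For $\alpha\to+\infty$, standard double-well asymptotics [16] give a constant times $\alpha^{5/4}e^{-\sqrt2\,\alpha^{3/2}/3}$. This fixes the tunnelling constant left open in Ref. [9] and corrects the prefactor $\alpha^{1/2}$ suggested there.

For example, take $N=1$, $p,q=1\pm E/\ell$ with $E>\pi$, and $\mu=0$. This is the WASEP biased by its current. At $z=z_c$ one has $\kappa^2\to E^2-\pi^2$, so

$$
\Lambda_0-\Lambda_1\simeq\tfrac12\pi^{4/3}E^{2/3}\,[\mathcal E_1(0)-\mathcal E_0(0)]\,L^{-7/3}.
$$

### C. Bosonic description

Divide each box into $N$ slots, with $s_x=1$ if slot $x$ is occupied and $s_x=-1$ otherwise. Give each reservoir $N$ ghost slots with $s_x=0$. An edge $e=(x,y)$ joins any slot $x$ to any slot $y$ in the next box to the right. We write

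$$
{\sum}'=\frac1N\sum_e,\qquad {\sum}'1=M,\qquad \nabla_ef=\ell(f_y-f_x).
$$

Let $f^e$ denote $f$ after exchanging $s_x$ and $s_y$, or after flipping the real slot if $e$ contains a ghost. Since $\sum'(s_x-s_y)=0$,

$$
\mathbb Wf=\frac z2{\sum}'\Big[1-s_xs_y+\frac\kappa\ell(s_x-s_y)\Big](f^e-f)+\frac{z-1}2{\sum}'(1-s_xs_y)f .
$$

The monomials $\prod_{x\in A}s_x$ are orthonormal for the uniform measure. We identify them with the bosonic states $\prod_{x\in A}a_x^*|0\rangle$, and set $a_x=0$ on ghosts. Let $P$ project onto this *hard-core* subspace of Fock space. Functions of $n_1,\dots,n_L$ are the hard-core vectors that are symmetric within each box.

Let $P_e$ project onto states with no boson at $x$ or $y$, and put $d_e=P_e\nabla_ea$. For hard-core $F$,

$$
d_eF=\nabla_ea\,F+\nabla_ea^*\,a_xa_yF. \tag{6}
$$

Acting on $1,s_x,s_y,s_xs_y$ shows that

$$
-\tfrac{\ell^2}2(1-s_xs_y)(f^e-f)=d_e^*d_ef,\qquad \tfrac\ell2(s_x-s_y)(f^e-f)=(1-a_x^*a_y^*)d_ef .
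$$

Equation (6) also gives $\sum'd_e=\sum'd_e^*a_xa_y$. Therefore

$$
\mathbb W=\frac M2(z-1)-\frac z{\ell^2}H,\qquad H=H_s+\kappa\,\mathcal C,\qquad H_s=\mathcal D-u{\sum}'s_xs_y,
$$

$$
u=\frac{\ell^2(1-z)}{2z},\qquad \mathcal D={\sum}'d_e^*d_e,\qquad \mathcal C={\sum}'\big(a_x^*a_y^*d_e-d_e^*a_xa_y\big).
$$

The reflection $i\mapsto\ell-i$ commutes with the symmetric operator $H_s$ and anticommutes with the antisymmetric operator $\mathcal C$. The words *even* and *odd* will refer to this reflection.

Below, constants $c,C>0$ do not depend on $N$ or $L$, and $M$ is large. Inequalities between quadratic forms are evaluated on a hard-core vector $F$, with a number standing for that multiple of $\|F\|^2$. All operators are real, so bilinear estimates need only be checked on real vectors.

## III. Symmetry-breaking dynamical phase transition

We now isolate the soft mode, bound the contribution of everything else, and compute the quartic term.

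### A. Gaussian fluctuations

Let $\psi_k(x)=\sqrt{2/M}\sin(\pi ki/\ell)$ for $x$ in box $i$ and $1\le k\le L$, and write $\psi=\psi_1$. Complete these to an orthonormal basis by vectors, labelled $k>L$, that sum to zero in each box. For the latter set $c_k=0$. Define

$$
A_k=\sum_x\psi_k(x)a_x,\qquad \sigma_k=2\ell^2(1-c_k),\qquad a_x^\perp=a_x-\psi_xA_1,
$$

$$
\mathcal N=\sum_kA_k^*A_k,\qquad \mathcal N_\perp=\mathcal N-A_1^*A_1,\qquad W={\sum}'\|a_xa_yF\|^2 .
$$

By Eq. (6), $\mathcal D=\sum_k\sigma_kA_k^*A_k-2\ell^2W$. Hence, as forms,

$$
H_s=H_2-2\ell^2W,\qquad H_2=\sum_k\big[(\sigma_k-2uc_k)A_k^*A_k-uc_k(A_k^2+A_k^{*2})\big]. \tag{7}
$$

For $k\ge2$ put $t_k=(1-r_k)/(1+r_k)$ and $b_k=A_k-t_kA_k^*$, with $t_k=0$ for $k>L$. Also put $\omega_k=\sigma_k/(1+t_k)^2$, so that

$$
\omega_kt_k=uc_k,\qquad \omega_k=\sigma_k-uc_k(2+t_k).
$$

Represent mode $1$ on $L^2(\mathbb R)$ by $A_1=\xi/(2\sqrt\epsilon)+\sqrt\epsilon\,\partial_\xi$. The observable $\xi$ of Sec. II B is then $P\xi P$. Since $4uc_1=\sigma_1(1+4\alpha\epsilon^2)$,

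$$
H_2=E_0+\sum_{k\ge2}\omega_kb_k^*b_k+\sigma_1\epsilon\,(-\partial_\xi^2-\alpha\xi^2), \tag{8}
$$

where $E_0=uc_1-\sigma_1/2-\sum_{k\ge2}uc_kt_k=O(1)$. Substituting the definitions gives

$$
\mathbb W=\Psi_0-\gamma\hat H,\qquad \hat H=\frac{H-E_0}{\sigma_1\epsilon}.
$$

From $9\le\sigma_1\le\pi^2$, $\sigma_2\ge3\sigma_1$ and $|c_k|\le c_1$, we obtain

$$
|t_k|\le\min(1/9,\;C/k^2),\qquad \omega_k-(\sigma_k-\sigma_1)\ge\sigma_1/3 . \tag{9}
$$

Let $\Omega$ be the normalized vacuum of the $b_k$. It is even, and its squared overlap with the empty state is $\prod_k(1-t_k^2)^{1/2}=\mathcal Z\asymp1$. Let $\Pi F\in L^2(\mathbb R)$ be the partial scalar product of $F$ with $\Omega$. Then

$$
\|F-\Pi F\otimes\Omega\|^2\le C\mathcal B,\qquad \mathcal B=\sum_{k\ge2}\|b_kF\|^2. \tag{10}
$$

### B. Stability analysis

The next two bounds hold for all hard-core vectors, including those far from the symmetric profile. Define

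$$
\mathcal K=\mathcal D-\sigma_1\mathcal N+\mathcal N_\perp+1,\qquad h_*(n)=\min\big(1,(n+2)^2/M\big).
$$

The form $\mathcal K$ conserves $\mathcal N$, and $\mathcal K\ge\mathcal N_\perp+1$ by Eq. (A2).

**Proposition 1.** *There is a constant $C_0$ such that $\|F\|_1^2=\mathrm{Re}\langle F,(\hat H+C_0)F\rangle\ge\|F\|^2$ and*

$$
\mathcal B+W+\mathcal N^2/M+h_*(\mathcal N)\mathcal K\le C\epsilon\|F\|_1^2, \tag{11}
$$

$$
\mathcal K+\epsilon\mathcal N+\epsilon\mathcal D+\|\partial_\xi F\|^2+\|\xi^2F\|^2\le C\|F\|_1^2 . \tag{12}
$$

*If $F$ is odd, then $\mathcal K\le C\epsilon\|F\|_1^2$.*

**Proposition 2.** *For hard-core $F$ and $G$, $|\langle F,\mathcal CG\rangle|\le C\epsilon\|F\|_1\|G\|_1$.*

The proofs are in Appendices A and B.

### C. Exact quartic theory

**Proposition 3.** *For each $\phi\in C_c^\infty(\mathbb R)$ there are box-symmetric hard-core vectors $\Phi$ with $\Pi\Phi\to\phi$ in $L^2$ such that, for all hard-core $F$,*

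$$
|\langle F,\hat H\Phi\rangle-\langle\Pi F,\mathfrak h\phi\rangle|\le o(1)\|F\|_1 . \tag{13}
$$

*The same statement holds for $\hat H^*$.*

*Proof.* Let $\|F\|_1\le1$, and put

$$
g_0=\sqrt{2/M}\,\ell\sin(\pi/\ell),\qquad \mathcal C_0=\frac{c_1g_0}{2\epsilon}\,\xi^2(A_2^*-A_2).
$$

Let $\Theta$ be $\phi\otimes\Omega$ or $\xi^2\phi\otimes(A_2^*-A_2)\Omega$. Appendix C shows that $\|(1-P)\Theta\|\to0$ and

$$
\langle F,H_sP\Theta\rangle=\langle F,H_2\Theta\rangle+\frac{\ell^2(1-c_1^2)}{8M\epsilon^2}\langle F,\xi^4\Theta\rangle+o(\epsilon), \tag{14}
$$

$$
\langle F,\mathcal CP\Theta\rangle=\langle F,\mathcal C_0\Theta\rangle+o\big(\sqrt{\epsilon\,\mathcal K(F)}\big). \tag{15}
$$

Choose

$$
\Theta_0=\phi\otimes\Omega,\qquad \Theta_1=-\frac{\kappa}{\sigma_2r_2}\,\mathcal C_0\Theta_0,\qquad \Phi=P(\Theta_0+\Theta_1).
$$

The error in Eq. (15) is $o(\epsilon)$ for both terms. For $\Theta_0$, only the odd part of $F$ contributes, and it has $\mathcal K=O(\epsilon)$. For $\Theta_1$, the coefficient is $O(\sqrt\epsilon)$.

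The vector $(A_2^*-A_2)\Omega$ has squared norm $r_2$ and is an eigenvector of $\sum_k\omega_kb_k^*b_k$ with eigenvalue $\sigma_2r_2$. Thus $(H_2-E_0)\Theta_1$ cancels $\kappa\mathcal C_0\Theta_0$ up to $O(\epsilon^{3/2})$. By Eqs. (10) and (11), the remaining driving term is

$$
\kappa\langle F,\mathcal C_0\Theta_1\rangle=\frac{\kappa^2c_1^2}{8M\epsilon^2}\langle\Pi F,\xi^4\phi\rangle+O(\epsilon^{3/2}).
$$

The total quartic coefficient is therefore $[\ell^2(1-c_1^2)+\kappa^2c_1^2]/(8M\epsilon^2)$, which equals $\sigma_1\epsilon$ by Eq. (1). Together with Eq. (8), this gives Eq. (13). Taking the adjoint only reverses the sign of $\kappa$. ∎

## IV. Effects of finite $T$ and $M$

We now prove the Theorem, working with box-symmetric vectors. It suffices to treat subsequences along which $\alpha$, $\xi_0$ and $\tau$ converge. We take $C_0$ large enough that $\mathfrak h+C_0\ge1$.

### A. Convergence of the generator

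Write $F\Rightarrow f$ if $\|F\|_1$ is bounded and $\Pi F\to f$ in $L^2$. By Eq. (12), every sequence bounded in $\|\cdot\|_1$ has such a subsequence. Along it $\Pi F\to f$ uniformly, and $\|F-f\otimes\Omega\|\to0$ by Eq. (10).

For $g$ in the dual of the form domain of $\mathfrak h$, write $G\rightsquigarrow g$ if $\langle G,F\rangle\to\langle g,f\rangle$ whenever $F\Rightarrow f$ along a subsequence. Such a sequence $G$ is bounded in the norm $\|\cdot\|_{-1}$ dual to $\|\cdot\|_1$.

By Proposition 2, the numerical range of $\hat H$ lies in a fixed sector with vertex $-C_0$ and half-angle below $\pi/2$. Let $\Gamma$ be the boundary of a slightly wider sector. For $\zeta\in\Gamma$ we have $|\langle F,(\hat H-\zeta)F\rangle|\ge c\|F\|_1^2$, and hence

$$
\|(\hat H-\zeta)^{-1}G\|_1\le C\|G\|_{-1}.
$$

Suppose that $G\rightsquigarrow g$, and let $f$ be any subsequential limit of $F=(\hat H-\zeta)^{-1}G$. Take the vectors $\Phi$ of Proposition 3 for $\hat H^*$. Equation (13) with $F=\Phi$ shows that $\|\Phi\|_1$ is bounded, so $\Phi\Rightarrow\phi$. Passing to the limit in $\langle\Phi,G\rangle=\langle(\hat H^*-\bar\zeta)\Phi,F\rangle$ identifies $f=(\mathfrak h-\zeta)^{-1}g$.

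Cauchy's formula on $\Gamma$ and dominated convergence now give

$$
e^{-\tau\hat H}G\Rightarrow e^{-\tau\mathfrak h}g,\qquad \|\hat He^{-\tau\hat H}G\|_1\le C. \tag{16}
$$

The same holds for $\hat H^*$.

### B. $T\to\infty$, finite $M$

Extend $(\hat H+C_0)^{-1}$ by zero to Fock space. For any sequence of unit vectors $G$, pass to a subsequence on which $\Pi G$ converges weakly. The preceding argument and the compactness of $(\mathfrak h+C_0)^{-1}$ then show that

$$
\big\|(\hat H+C_0)^{-1}-\Pi^*(\mathfrak h+C_0)^{-1}\Pi\big\|\to0 .
$$

The second operator is self-adjoint, with simple nonzero eigenvalues $1/(\mathcal E_j+C_0)$. Stability of Riesz projections [17] gives exactly one eigenvalue of $\hat H$ near each fixed $\mathcal E_j$, and no others in a bounded set. These eigenvalues are real because $\hat H$ is real. The sector bound shows that all remaining eigenvalues have large real part. This proves (i).

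### C. Finite $T$ and $M$

Put $m=2\sqrt M\varphi_0$. The initial state has $\langle s_x\rangle=m\psi_x$, so the initial average of a function $F$ is exactly

$$
e^{m^2/2}\langle G_m,F\rangle,\qquad G_m=Pe^{-m^2/2+mA_1^*}|0\rangle .
$$

Before projection, $G_m$ is the Gaussian $(2\pi\epsilon)^{-1/4}e^{-(\xi-\xi_0)^2/4\epsilon}$ times the empty state of the other modes. By Eqs. (10) and (11),

$$
(8\pi\epsilon)^{-1/4}\mathcal Z^{-1/2}G_m\rightsquigarrow\delta_{\xi_0}. \tag{17}
$$

The constant function $1$ is $G_0$. The generating function thus equals $e^{T\Psi_0+m^2/2}\langle G_m,e^{-\tau\hat H}G_0\rangle$, and Eqs. (16) and (17) prove (ii).

For hard-core $F$ we have

$$
\|(1-P)A_1^*F\|^2=2\sum_x\psi_x^2\|a_xF\|^2\le4\mathcal N/M\le4\|F\|^2. \tag{18}
$$

Duhamel's formula gives $\|(e^{ikP\xi P}-e^{ik\xi})F\|\le2|k|\sqrt\epsilon\,\|F\|$. Hence $F\Rightarrow f$ implies $e^{ikP\xi P}F\rightsquigarrow e^{ik\xi}f$. Alternating this with Eq. (16) gives the characteristic function of the density (4), which proves (iii).

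For (iv), let $F$ be $e^{-\tau\hat H^*}$ applied to the vector in Eq. (17). Then $F\Rightarrow f=\mathcal G_\alpha(\tau;\xi_0,\cdot)$, and $f(0)>0$. Put $X=A_1+A_1^*$, so that $2\sqrt M\varphi=PXP$.

The product state $e^{ikPXP}|0\rangle$ has $\langle\mathcal N\rangle\le k^2$. By Eq. (18) and Duhamel's formula, it differs from $e^{ikX}|0\rangle$ by $O(M^{-1/2})$. Pairing with $F$ as in Eq. (17) gives the limiting characteristic function $e^{-k^2}$, which is the stated Gaussian law.

The mean requires a finer estimate. With $Y=P(A_1-A_1^*)P$,

$$
2\sqrt M\,\langle\varphi(T)\rangle_z=\frac{\langle G_0,YF\rangle}{\langle G_0,F\rangle}.
$$

Appendix D proves, for either sign of $\kappa$, that

$$
\|[Y,H]F\|_{-1}\le C\epsilon^{3/2}\|F\|_1. \tag{19}
$$

Equation (12) also gives $\|YG\|\le C\sqrt\epsilon\,\|G\|_1$. Combining these with Eq. (16),

$$
\|YF\|_1\le\|(\hat H^*+C_0)YF\|_{-1}\le\|Y(\hat H^*+C_0)F\|+\|[\hat H^*,Y]F\|_{-1}\le C\sqrt\epsilon .
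$$

By Eqs. (12) and (18), $\epsilon^{-1/2}YF=2\partial_\xi F+O(\sqrt\epsilon)$ in norm. Thus $\epsilon^{-1/2}YF\Rightarrow2f'$, and Eq. (17) yields Eq. (5). ∎

## V. Conclusions

We have derived the finite-size and finite-time scaling functions of a symmetry-breaking DPT from a microscopic lattice gas. One oscillator controls the critical spectrum and the biased trajectories, for two large boxes as well as for a long exclusion process. By Appendix E, it also controls the spectrum of the single box. For these models, the conjecture of Ref. [9] that length and capacity play equivalent roles therefore holds. Since Eqs. (2)–(5) contain no fitted constants, they can serve as benchmarks for rare-event algorithms.

The proof is restricted to exclusion rates, half-filled reservoirs and local-equilibrium initial states, and we have not estimated the rate of convergence. Unequal reservoir densities and interacting rates, such as those of the Katz–Lebowitz–Spohn model, are not covered.

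## Appendix A: Proof of Proposition 1

### 1. Preliminary inequalities

On an inner edge, meaning one without ghosts, put $\rho_e=(\psi_y/\psi_x)^{1/2}\in[2^{-1/2},2^{1/2}]$ and

$$
v_e=\ell(\rho_e-\rho_e^{-1}),\qquad D_e=\ell(\rho_e^{-1}a_y-\rho_ea_x),\qquad D_e'=D_e+v_e(a_x+a_y).
$$

Set all three to zero on the other edges. The recursion $\psi_{i-1}+\psi_{i+1}=2c_1\psi_i$ and inspection of the four states of an edge give

$$
{\sum}'D_e^*D_e=\sum_k(\sigma_k-\sigma_1)A_k^*A_k,\qquad P_eD_eF=D_eF+D_e'^*a_xa_yF. \tag{A1}
$$

Define $\tilde{\mathcal D}=\sum'\|P_eD_eF\|^2$ and $W_v=\sum'v_e^2\|a_xa_yF\|^2$. Then $\sum'\|D_eF\|^2=\tilde{\mathcal D}+W_v+2\ell^2W$, so

$$
\mathcal D-\sigma_1\mathcal N=\tilde{\mathcal D}+W_v,\qquad W\le\sum_k(c_1-c_k)A_k^*A_k\le2\mathcal N_\perp. \tag{A2}
$$

A flip of slot $y$ can be performed by exchanges along a path to the right reservoir, a flip there, and the reverse exchanges. These moves are unitary. The triangle and Cauchy–Schwarz inequalities therefore give $\|a_yG\|^2\le C\ell^{-1}\sum_{e\in\text{path}}\|d_eG\|^2$ for hard-core $G$. Take $G=a_xF$ with $x$ in the preceding box, so that $a_x$ commutes with these $d_e$. Averaging over paths and summing over $x$ and $y$ yields

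$$
W\le C\mathcal N\mathcal D/M. \tag{A3}
$$

Next write $a_x=\psi_xA_1+\tilde b_x+\tilde a_x^*$, where

$$
\tilde b_x=\sum_{k\ge2}\psi_k(x)b_k,\qquad \tilde a_x^*=\sum_{k\ge2}t_k\psi_k(x)A_k^*,
$$

and put $\mathcal R=(\mathcal N+2)\mathcal K/M+M^{-1/2}$. Since $a_x^2F=0$, we have

$$
\psi_xa_xA_1F=-a_x\tilde b_xF-a_x\tilde a_x^*F .
$$

The vector $\tilde b_xF$ has at most two bosons per slot, so $\sum_x\|a_x\tilde b_xF\|^2\le2\mathcal B$. Equation (9) gives $\sum_x\|a_x\tilde a_x^*F\|^2\le C\mathcal R$. By Cauchy–Schwarz, $\|A_1^2F\|^2/M\le C(\mathcal B+\mathcal R)$.

Now use $\mathcal N^2\le A_1^{*2}A_1^2+\mathcal N+2\mathcal N\mathcal N_\perp$ and $\mathcal D\le\mathcal K+\sigma_1\mathcal N$. With Eqs. (A2) and (A3), we obtain

$$
W+\frac{\mathcal N^2+\mathcal N\mathcal D}M\le C(\mathcal B+\mathcal R)\le C\mathcal K,\qquad W\le Ch_*(\mathcal N)\mathcal K. \tag{A4}
$$

### 2. A sum of squares

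Fix $k_0\ge1$. Let $t_k'=t_k$ for $k>k_0$ and $t'_k=0$ otherwise. Put

$$
b_k'=A_k-t_k'A_k^*,\qquad \mathcal N_>=\sum_{k>k_0}A_k^*A_k,\qquad \delta_{ek}=[D_e,A_k^*],
$$

$$
\beta_e=\sum_kt_k'\delta_{ek}A_k^*,\qquad \mathcal S={\sum}'\|P_eD_eF-\beta_eF\|^2 .
$$

Expanding $\mathcal S$ with Eq. (A1) and comparing with Eq. (7) gives the exact identity

$$
H_s=H_2-\sum_{k\ge2}(\sigma_k-\sigma_1)b_k'^*b_k'+\mathcal S+W_v+2\mathcal X,\qquad
\mathcal X={\sum}'\langle a_xa_yF,D_e'\beta_eF\rangle. \tag{A5}
$$

We claim that, for large $M$ and with $C$ independent of $k_0$,

$$
\mathcal X^2\le C(W+W_v)\left[\frac{\mathcal N(\tilde{\mathcal D}+\mathcal N_>+1)}{k_0M}+M^{-1/2}\right]. \tag{A6}
$$

For $k\le L$, we have $\delta_{ek}=\rho_e^{-1}\nabla_e\psi_k-v_e\psi_k(x)$ and $|\psi_k|\le k\psi$. Hence $|\delta_{ek}|\le Ck/\sqrt M$ and

$$
\|\beta_eG\|^2\le\frac C{k_0M}\langle G,(\mathcal N_>+1)G\rangle .
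$$

Write $D_e'\beta_e=\beta_eD_e+v_e\beta_e(a_x+a_y)+[D_e',\beta_e]$. In the first term $D_e$ may be replaced by $P_eD_e$, because $a_xa_yF$ lies in the range of $P_e$ and creation cannot empty a slot. Cauchy–Schwarz then bounds the first two terms as required.

The commutator equals $\sum_kt_k'\delta_{ek}^2+O(|v_e|\ln M/M)$. By Eq. (A1), the square matrix $\sqrt N\delta_{ek}/\sqrt{\sigma_k-\sigma_1}$, indexed by inner bonds and $2\le k\le L$, is orthogonal. Also $\sum_{k\le L}\delta_{ek}^2=(2\ell^2+v_e^2)/N$. Since $c_k=c_1-(\sigma_k-\sigma_1)/2\ell^2$, the leading terms cancel:

$$
\sum_{k=2}^L\frac{c_k\delta_{ek}^2}{\sigma_k-\sigma_1}=-\frac{\sigma_1+v_e^2}{2N\ell^2}.
$$

Using $t_k=uc_k/(\sigma_k-\sigma_1)+O(k^{-4})$ and $|v_e|\le\ell$, we find

$$
|[D_e',\beta_e]|\le C(1+|v_e|)(k_0+\ln M)/M .
$$

This proves Eq. (A6).

### 3. Global and critical bounds

First take $k_0$ large. A mode $k\le k_0$ contributes to the first two terms of Eq. (A5) at least

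$$
[\sigma_1-4u\max(c_k,0)]A_k^*A_k-u\ \ge\ [2u(c_1-c_k)-C\epsilon^2]A_k^*A_k-u .
$$

By Eq. (9), the other modes together contribute at least $c\mathcal N_>-C$. Equation (A2) and $\mathcal N\le M$ give

$$
H_s\ge\mathcal S+W_v+c(W+\mathcal N_>)-Ck_0-CM^{1/3}-2|\mathcal X|.
$$

Since $\tilde{\mathcal D}\le2\mathcal S+C(\mathcal N_>+1)$, Eq. (A6) lets us absorb $\mathcal X$ for a fixed large $k_0$. Thus $\tilde{\mathcal D}+W+W_v\le C(H_s+CM^{1/3})$.

From now on take $k_0=1$. Equations (8), (9), (A5) and (A6) give

$$
H_s-E_0\ge\mathcal S+W_v+\tfrac{\sigma_1}3\mathcal B+\sigma_1\epsilon\|\partial_\xi F\|^2-C\epsilon^2(\mathcal N+1)-C\sqrt{(W+W_v)\mathcal R}. \tag{A7}
$$

We have $\mathcal N_\perp\le C(\mathcal B+1)$ and $\mathcal R\le C\mathcal K$. The last two bounds on $H_s$ therefore combine into

$$
\mathcal K\le C(H_s+CM^{1/3}). \tag{A8}
$$

Let $\mathcal Q=\mathcal S+W_v+\mathcal B+\epsilon\|\partial_\xi F\|^2+\mathcal N^2/M$. Use Eq. (A4) and $\epsilon^2\mathcal N\le\eta\mathcal N^2/M+C\epsilon/\eta$ with $\eta$ small. Equation (A7) becomes

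$$
H_s-E_0\ge c\mathcal Q-C\mathcal R-C\epsilon. \tag{A9}
$$

To control $\mathcal R$, let $0\le h\le1$ satisfy $h(n+2)\le4h(n)$. From $A_k=b_k+t_kA_k^*$,

$$
h(\mathcal N)A_k^*A_k\le2b_k^*b_k+2t_k^2\,h(\mathcal N+2)(A_k^*A_k+1).
$$

Since $8t_k^2\le8/81$, the term in $A_k^*A_k$ on the right can be absorbed. Likewise $h(\mathcal N)\tilde{\mathcal D}\le2\mathcal S+Ch(\mathcal N+2)(\mathcal N_\perp+1)$. Hence

$$
h(\mathcal N)\mathcal K\le C[\mathcal Q+h(\mathcal N)]. \tag{A10}
$$

The choice $h(n)=\min(1,(n+2)/\theta M)$ gives

$$
\mathcal R\le C\theta\mathcal Q+C(\mathcal N+2)/M+M^{-1/2}+2\cdot\mathbf 1_{\mathcal N>2\theta M}\,\mathcal K .
$$

For a fixed small $\theta$, Eq. (A9) therefore implies

$$
H_s-E_0\ge c\mathcal Q-C\epsilon-C\,\mathbf 1_{\mathcal N>2\theta M}\,\mathcal K. \tag{A11}
$$

Choose smooth functions $\chi_1,\chi_2$ of $\mathcal N/M$ with $\chi_1^2+\chi_2^2=1$, such that $\chi_1=1$ below $\theta$ and $\chi_1=0$ above $2\theta$. The terms of $H_s$ that change $\mathcal N$ change it by two and have norm $O(M)$. The difference $H_s-\sum_j\chi_jH_s\chi_j$ multiplies them by $\frac12\sum_j[\chi_j(n+2)-\chi_j(n)]^2$, so it has norm $O(1/M)$.

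Apply Eq. (A11) to $\chi_1F$. On the range of $\chi_2$, Eq. (A4) gives $\mathcal K\ge cM$, so Eq. (A8) yields $H_s-E_0\ge c\mathcal K$ there. Together,

$$
H_s-E_0\ge c\chi_2^2\mathcal K-C\epsilon .
$$

Substituting back into Eq. (A11) gives $\mathcal Q\le C(H_s-E_0+C\epsilon)$.

Equations (11) and (12) now follow from Eqs. (A4) and (A10), with $h=h_*$ and $h=1$. For odd $F$ we have $\Pi F=0$. Equation (10) then gives $\|F\|^2\le C\mathcal B$, and Eq. (A10) proves the last assertion. ∎

## Appendix B: Proof of Proposition 2

Put $R_e=d_e-(\nabla_e\psi)A_1$. Equation (6) gives $d_eA_1F=A_1d_eF-(\nabla_e\psi)a_xa_yF$, so $\mathcal D(A_1F)\le C\mathcal N\mathcal D$ by Eq. (A3). Expanding the square with Eq. (6) and using Eq. (A4),

$$
{\sum}'\|R_eF\|^2=\mathcal D-\sigma_1A_1^*A_1-2{\sum}'\nabla_e\psi\,\langle a_xa_yF,d_eA_1F\rangle\le C\mathcal K. \tag{B1}
$$

We next bound the annihilation of two fast excitations. Let $f_b$ be a function of the bond $b=(b,b+1)$ with $|f_b|+\ell|f_b-f_{b-1}|\le1$. For hard-core $F$ and arbitrary $G$, we claim that

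$$
\Big|{\sum}'f_b\langle a_x^\perp a_y^\perp F,G\rangle\Big|\le C\sqrt{\mathcal K(F)}\,[G], \tag{B2}
$$

where

$$
[G]^2=\|(\mathcal N_\perp+1)^{1/2}G\|^2+\frac1M{\sum}'\|(\mathcal N+1)^{1/2}P_e\nabla_ea\,G\|^2 .
$$

Let $\chi_b$ be the component orthogonal to $\psi$ of the function equal to $f_{j-1}/M$ in boxes $j\le b+1$ and zero elsewhere. Then $\|\chi_b\|^2\le1/M$, and $|\nabla_e\chi_b|\le C/M$ on inner edges of the bond $b$. Put $\Xi_e=\sum_y\chi_b(y)a_y^*G$. Summation by parts and Eq. (6) give

$$
{\sum}'f_b\langle a_x^\perp a_y^\perp F,G\rangle=-{\sum}'\langle R_eF,\Xi_e\rangle+{\sum}'\langle a_xa_yF,\nabla_ea\,\Xi_e\rangle .
$$

Bound the first sum by Eq. (B1). In the second, commute $\nabla_ea$ to the right, insert $P_e$ as in Appendix A, and use $W\le C\mathcal K$. This proves Eq. (B2). For hard-core $G$, Eq. (A4) gives $[G]^2\le C\mathcal K(G)$ and $[A_1G]^2\le C\langle G,\mathcal N\mathcal KG\rangle$.

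We will repeatedly use the decomposition

$$
a_xa_y=\psi_x\psi_yA_1^2+(\psi_xa_y^\perp+\psi_ya_x^\perp)A_1+a_x^\perp a_y^\perp. \tag{B3}
$$

With $g_1=(2c_1-1)g_0$, the identity $\ell\psi_i(\psi_{i+1}-\psi_{i-1})=g_0\psi_2(x)$ for $x$ in box $i$ gives

$$
{\sum}'\psi_x\psi_y\nabla_ea=-g_0A_2,\qquad {\sum}'\nabla_e\psi\,a_xa_y=g_1A_2A_1+{\sum}'\nabla_e\psi\,a_x^\perp a_y^\perp. \tag{B4}
$$

Define $\mathcal A(F,G)=\sum'\langle a_xa_yF,d_eG\rangle$, so that $\langle F,\mathcal CG\rangle=\mathcal A(F,G)-\mathcal A(G,F)$. Then

$$
\mathcal A(F,G)={\sum}'\langle a_xa_yF,R_eG\rangle+g_1\langle A_2A_1F,A_1G\rangle+{\sum}'\nabla_e\psi\,\langle a_x^\perp a_y^\perp F,A_1G\rangle .
$$

Suppose that $F$ and $G$ have $n$ and $n-1$ bosons. By Eq. (A4), $\|G\|^2\le C\min(1,M/n^2)\mathcal K(G)$. Equations (A4), (B1) and (B2) then bound each term by $C\sqrt{h_*(n)\mathcal K(F)\mathcal K(G)}$.

Only vectors of opposite parity are coupled by $\mathcal C$. Sum over $n$ by Cauchy–Schwarz, placing the weight $h_*$ on the even vector. By Proposition 1, the two factors are at most $C\sqrt\epsilon\|F\|_1$ and $C\sqrt\epsilon\|G\|_1$. ∎

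## Appendix C: Derivation of Eqs. (14) and (15)

Recall that $M\asymp\epsilon^{-3}$. On the vectors $\Theta$, also after applying finitely many of the $A_k$, operators have the following sizes.

- Each factor $A_1$, $A_1^*$ or $\mathcal N^{1/2}$ contributes $O(\epsilon^{-1/2})$, and powers of $\mathcal N_\perp$ contribute $O(1)$.
- Each factor $a_x^\perp$, or a single $\nabla_ea^\perp$, contributes $O(M^{-1/2})$. This follows from $a_x^\perp\Omega=\tilde a_x^*\Omega$ and Eq. (9).
- On inner edges, $(\nabla_ea^\perp)^2$ contributes $O(1/M)$.

For the last rule, note that $\sum_{k\le L}(\nabla_e\psi_k)^2/\sigma_k=(1-1/\ell)/N$ and $\sum_{k\le L}(\nabla_e\psi_k)^2=2\ell^2/N$. Hence $\sum_{k\le L}c_k(\nabla_e\psi_k)^2/\sigma_k=-1/M$. Since $t_k=uc_k/\sigma_k+O(k^{-4})$, the contraction $\sum_kt_k(\nabla_e\psi_k)^2$ is $O(1/M)$.

In particular, $[\Theta]=O(1)$ and $\|(1-P)\Theta\|^2\le\sum_x\|a_x^2\Theta\|^2=O(\epsilon)$.

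### 1. The symmetric part

The Dyson–Maleev identity $a_xP=P(1-a_x^*a_x)a_x$ implies $d_eP=PP_e\nabla_ea$ and $a_xa_yP=PP_ea_xa_y$. With Eq. (6), it gives exactly

$$
\langle F,H_sP\Theta\rangle-\langle F,H_2\Theta\rangle={\sum}'\langle a_xa_yF,U_e\Theta\rangle+u{\sum}'\big[\langle a_xF,a_x^2a_y\Theta\rangle+\langle a_yF,a_xa_y^2\Theta\rangle\big],
$$

where $U_e=(\nabla_ea)^2+u(a_x^2+a_y^2)-ua_x^2a_y^2$. By the rules above,

$$
U_e\Theta=w_eA_1^2\Theta+O(\epsilon^{5/2}),\qquad a_x^2a_y\Theta=\psi_x^2\psi_yA_1^3\Theta+O(\epsilon^{7/2}),
$$

with $w_e=(\nabla_e\psi)^2+u(\psi_x^2+\psi_y^2)$. Since $W(F)=O(\epsilon)$ and $\mathcal N(F)=O(1/\epsilon)$, these remainders contribute $O(\epsilon^{3/2})$.

Now decompose the operators acting on $F$ as in Eq. (B3). A term with one $a^\perp$ contains an annihilation operator whose coefficient vector has norm $O(1/M)$. Moving the soft factors onto $\Theta$ bounds it by $C\epsilon^{-3/2}\sqrt{\mathcal N_\perp(F)}/M=O(\epsilon^{3/2})$. The term with two $a^\perp$ is $O(\epsilon^2)$ by Eq. (B2).

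In the purely soft terms, replacing $A_1$ and $A_1^*$ by $\xi/(2\sqrt\epsilon)$ costs $O(\epsilon^2)$. The coefficient of $\xi^4/(16\epsilon^2)$ is

$$
{\sum}'\psi_x\psi_y\big[(\nabla_e\psi)^2+2u(\psi_x^2+\psi_y^2)\big]=\frac{\sigma_1(c_1-\frac12)+6uc_1}M=\frac{2\ell^2(1-c_1^2)+o(1)}M .
$$

Here we used $\sum'\psi_x\psi_y(\psi_x^2+\psi_y^2)=3c_1/M$ and $\sum'\psi_x^2\psi_y^2=(\frac12+c_1^2)/M$, valid for $\ell\ge3$. This proves Eq. (14).

### 2. The antisymmetric part

In this subsection all errors carry a factor $\sqrt{\mathcal K(F)}$. First,

$$
\mathcal A(F,P\Theta)=\sum_{k=1}^L{\sum}'\nabla_e\psi_k\,\langle a_xa_yF,A_k\Theta\rangle .
$$

Fix $k_0\ge2$. For the modes $k>k_0$, use $W\le C(\mathcal N+2)^2\mathcal K/M$ and move the power of $\mathcal N$ onto $\Theta$. Their total contribution is at most

$$
CM^{-1/2}\epsilon^{-1}\Big(\sum_{k>k_0}\sigma_kt_k^2\Big)^{1/2}\le C\sqrt{\epsilon/k_0}.
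$$

For $k\le k_0$, use Eq. (B3). The terms with two $a^\perp$ are $O(\epsilon)$ by Eq. (B2), and so are the terms with one $a^\perp$ and $k\ge2$. The rest is given by Eq. (B4). Letting $k_0\to\infty$ after $M\to\infty$,

$$
\mathcal A(F,P\Theta)=\langle F,(g_1A_1^*A_1A_2^*-g_0A_1^{*2}A_2)\Theta\rangle+o(\sqrt\epsilon).
$$

Second, $\mathcal A(P\Theta,F)=\sum'\langle a_xa_y\Theta,d_eF\rangle$. Apply Eq. (B3) to $\Theta$. Pair its first term with Eq. (6), where the correction is $O(\epsilon^{3/2})$. Its other two terms have norm $O(\epsilon^{5/2})$, so their pairing with $R_eF$ is $O(\epsilon)$ by Eq. (B1). In their pairing with $(\nabla_e\psi)A_1F$, the term with two $a^\perp$ is $O(\epsilon)$ by the size rules. Equation (B4) gives

$$
\mathcal A(P\Theta,F)=\langle F,(g_1A_1^*A_1A_2-g_0A_1^2A_2^*)\Theta\rangle+O(\epsilon).
$$

Subtract, replace $A_1$ and $A_1^*$ by $\xi/(2\sqrt\epsilon)$, and use $g_0+g_1=2c_1g_0$. This proves Eq. (15). ∎

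## Appendix D: Derivation of Eq. (19)

On the hard-core space, let $\nu_x=a_x^*a_x$. The commutation relations $[Y,s_x]=2\psi_x(1-2\nu_x)$ and $[Y,\nu_x]=\psi_xs_x$, together with inspection of one edge, give

$$
[Y,H_s]=(\sigma_1-4uc_1)X+2{\sum}'\nabla_e\psi\,(a_x^*a_y^*d_e+d_e^*a_xa_y)+4u{\sum}'(\psi_x\nu_xs_y+\psi_ys_x\nu_y),
$$

$$
[Y,\mathcal C]={\sum}'\big[\nabla_e\psi\,(a_x^*a_y^*-a_xa_y)+(\psi_x+\psi_y)(a_x^*d_e-d_e^*a_x)\big].
$$

Let $\|F\|_1,\|G\|_1\le1$. In the first line, $\sigma_1-4uc_1=O(\epsilon^2)$ and $\|XG\|=O(\epsilon^{-1/2})$. The two sums are bounded by $CM^{-1/2}\sqrt{W\mathcal D}$ and $CM^{-1/2}\sqrt{W\mathcal N}$, with one factor evaluated on each vector. Proposition 1 makes all three matrix elements $O(\epsilon^{3/2})$.

The second line couples opposite parities. Treat its first term with Eqs. (B4) and (B2). In its second term, substitute $d_e=R_e+(\nabla_e\psi)A_1$. In the part containing $A_1$, also substitute $a_x=\psi_xA_1+a_x^\perp$. The resulting multiple of $A_1^*A_1$ does not contribute, by parity.

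Between sectors with $n+O(1)$ bosons, Eqs. (A4), (B1) and (B2) bound every remaining term by

$$
CM^{-1/2}\sqrt{\min(n,M/n)\,\mathcal K(F)\,\mathcal K(G)} .
$$

Now $\min(n,M/n)\le\epsilon^{-1}+\epsilon Mh_*(n)$. Place this weight on the even vector. By Proposition 1, the sum over sectors is at most

$$
CM^{-1/2}\sqrt{\epsilon\,(\epsilon^{-1}+\epsilon^2M)}=O(\epsilon^{3/2}).\qquad∎
$$

## Appendix E: The single box

After a rescaling of time, the box of Ref. [9] gains a particle at rate $v(n/N)$ and loses one at rate $v(1-n/N)$, with each jump weighted by $z$. We take $v$ smooth and positive on $[0,1)$, with $v(1)=0$. Put

$$
m=n/N-\tfrac12,\qquad v_\pm=v(\tfrac12\pm m),\qquad U_z(m)=v_++v_--2z\sqrt{v_+v_-}.
$$

Assume a continuous transition. That is, $m=0$ is the unique minimum of $U_{z_c}$, and with $b_0>0$,

$$
U_z(m)-U_z(0)=-a_0(z-z_c)m^2+b_0m^4+O(m^6+|z-z_c|m^4).
$$

The matrix $-\mathbb W$ is similar to a symmetric matrix with quadratic form

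$$
z\sum_nj_n(f_{n+1}-f_n)^2+\sum_nU_nf_n^2,\qquad j_n=\big[v(n/N)\,v(1-(n+1)/N)\big]^{1/2}.
$$

Here $U_n=v_++v_--z(j_n+j_{n-1})=U_z(m)+O(N^{-1/2})$ uniformly. Near $m=0$, smoothness and symmetry improve this to $U_z(m)+\text{const}+O(m^2/N)$.

Set $m=\delta\xi$, with $\delta^6=z_cv(\frac12)/(b_0N^2)$ and $a_0(z-z_c)=b_0\delta^2\alpha$. Subtract the value of the potential at $m=0$ and divide by $b_0\delta^4$. The result is a finite-difference form whose mesh $1/(N\delta)$ tends to zero. Its coefficients converge locally uniformly to those of $\mathfrak h$, and its potential is at least $c\xi^4-C$.

Piecewise linear interpolants of normalized vectors with bounded energy are therefore precompact in $L^2$, and the energy is lower semicontinuous along them. Sampling smooth compactly supported functions gives the matching upper bound. By the min-max principle, the rescaled eigenvalues converge to the same $\mathcal E_j(\alpha)$ as in Eq. (2).

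## References

[1] H. Touchette, Phys. Rep. **478**, 1 (2009).

[2] L. Bertini, A. De Sole, D. Gabrielli, G. Jona-Lasinio and C. Landim, Phys. Rev. Lett. **94**, 030601 (2005); T. Bodineau and B. Derrida, Phys. Rev. E **72**, 066110 (2005).

[3] Y. Baek, Y. Kafri and V. Lecomte, Phys. Rev. Lett. **118**, 030604 (2017).

[4] Y. Baek, Y. Kafri and V. Lecomte, J. Phys. A **51**, 105001 (2018).

[5] C. Pérez-Espigares, F. Carollo, J. P. Garrahan and P. I. Hurtado, arXiv:1807.10235.

[6] R. Hurtado-Gutiérrez, P. I. Hurtado and C. Pérez-Espigares, arXiv:2301.10262.

[7] C. Appert-Rolland, B. Derrida, V. Lecomte and F. van Wijland, Phys. Rev. E **78**, 021122 (2008); A. Imparato, V. Lecomte and F. van Wijland, Phys. Rev. E **80**, 011131 (2009).

[8] O. Shpielberg, T. Nemoto and J. Caetano, arXiv:1807.01099.

[9] Y. Baek, Y. Kafri and V. Lecomte, arXiv:1905.05486.

[10] G. Liberti, F. Piperno and F. Plastina, arXiv:0907.0838.

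[11] B. Dagallier and C. Landim, arXiv:2505.20008; L. Cardoso, C. Landim and K. Tsunoda, arXiv:2603.09039.

[12] F. J. Dyson, Phys. Rev. **102**, 1217 (1956); S. V. Maleev, Sov. Phys. JETP **6**, 776 (1958).

[13] C. Kipnis and C. Landim, *Scaling Limits of Interacting Particle Systems* (Springer, 1999).

[14] R. Seiringer, Commun. Math. Phys. **306**, 565 (2011); M. Lewin, P. T. Nam, S. Serfaty and J. P. Solovej, Commun. Pure Appl. Math. **68**, 413 (2015).

[15] F. T. Hioe and E. W. Montroll, J. Math. Phys. **16**, 1945 (1975).

[16] E. M. Harrell, Commun. Math. Phys. **75**, 239 (1980).

[17] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1966).
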